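\documentclass[11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\om}[1]{\omega^{\bullet}_{#1}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Spec}{\operatorname{Spec}}
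\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\mathbf{R}\!\operatorname{Hom}}
\newcommand{\RsHom}{\mathbf{R}\mathcal{H}om}
\newcommand{\iso}{\xrightarrow{\ \cong\ }}

\begin{document}

\title{Dualizing complexes on $F$-finite schemes via flat base change}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bhatt, Blickle, Schwede and Tucker showed that Noetherian $F$-finite schemes carry canonical dualizing complexes, compatible with $f^!$ for all finite type maps $f$ and given by top differential forms in the regular case. We give a short proof of this theorem which needs no derived algebraic geometry and no sign computations.

We pull back the dualizing complex of affine space to Gabber's regular rings along their $p$-bases. All comparison maps then become flat base change isomorphisms, and their compatibility follows from the transitivity of base change. Differential forms enter only at the end, through one Jacobian computation.
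\end{abstract}

\tableofcontents

\section{Introduction}

A Noetherian scheme of characteristic $p>0$ is $F$-finite if its Frobenius endomorphism is a finite map. Such schemes include varieties over perfect fields as well as the spectra of their local rings and completed local rings. Gabber \cite[Remark 13.6]{Gab} wrote every Noetherian $F$-finite ring as a quotient of a regular ring, so dualizing complexes exist locally on these schemes. They are determined only up to shift and twist by a line bundle, and there is no common base scheme of finite type from which to normalize them.

Bhatt, Blickle, Schwede and Tucker proved that there is nevertheless a canonical choice \cite[Theorem 1.0.1]{BBST}. The aim of this paper is to give a simpler proof of their theorem, which we state with the compatibility for compositions made explicit.

\begin{theorem}[Theorems \ref{thm:global} and \ref{thm:regular}]\label{thm:main}
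Each Noetherian $F$-finite scheme $X$ carries a canonical dualizing complex $\om{X}\in D^b_{coh}(X)$, and each finite type morphism $f\colon Y\to X$ of such schemes determines a canonical isomorphism
\[
  \xi_f\colon \om{Y}\iso f^!\om{X}.
\]
These satisfy $\xi_{f\circ g}=g^!\xi_f\circ\xi_g$ for $g\colon Z\to Y$ of finite type. If $X$ is regular and integral, then $\Omega_X=\Omega_{X/\Fp}$ is locally free of some finite rank $n$, and
\[
  \om{X}\cong \textstyle\bigwedge^n\Omega_X[n].
\]
\end{theorem}

No separatedness is assumed. Applying the theorem to the Frobenius and to closed immersions gives the following, as in \cite{BBST}.

\begin{corollary}
For $X$ Noetherian and $F$-finite there is a canonical isomorphism $\om{X}\cong F^!\om{X}$. If $S\to A$ is a surjection from an $F$-finite regular domain and $\Omega_S$ has rank $n$, then $\om{A}\cong\RHom_S(A,\bigwedge^n\Omega_S[n])$.
\end{corollary}

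The proof in \cite[Section 4]{BBST} realizes $\om{X}$ as the unit of a new symmetric monoidal structure, in the spirit of rigid dualizing complexes \cite{VdB}. It requires a completion of $X\times_{\Fp}X$ along the diagonal, which is built with animated rings and controlled through the cotangent complex. We neither use nor reprove that monoidal structure.

The closest earlier work is the classical approach outlined in \cite[Section 5]{BBST}, and we take our overall plan from there: map a regular ring $R$ to the given ring $A$ by a finite type map $\pi$, apply $\pi^!$, compare two choices of $R$ inside a larger instance of Gabber's construction, and glue. That outline starts from top differential forms on $R$. It needs a long calculation with the sign conventions for smooth maps and regular immersions, and then has to reconcile these formulas with base change along completions. It yields an isomorphism between any two of the local complexes \cite[Proposition 5.3.4]{BBST}, but the compatibilities needed for gluing are left unverified \cite[Remarks 5.3.5 and 5.3.6]{BBST}.

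The key point of our proof is to start from a different description of the complex on $R$. A $p$-basis of $R$ defines a flat map $P=\Fp[T_1,\dots,T_n]\to R$, and we set
\[
  K_R=R\otimes_P e^!\Fp,\qquad\text{where } e\colon\Fp\to P.
\]
Adjoining variables to $R$ and completing $R$ now both act on $\pi^!K_R$ by flat base change isomorphisms. Their compatibility is read off from a single diagram of cocartesian squares (Lemma \ref{lem:functor}), and independence of all choices is then formal (Proposition \ref{prop:indep}). To recover differential forms, we show that a change of $p$-basis acts by the Jacobian determinant times a universal constant. The constant is $1$, as one sees by changing nothing.

Gabber's construction is due to \cite{Gab}, and its description as a completion is \cite[Proposition 3.2.3]{BBST}. We include proofs of both, so that no result of \cite{BBST} is used. Besides standard commutative algebra, our inputs are the facts on $f^!$ and on gluing stated in Section \ref{ss:duality}.

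\subsection*{Outline of the paper}
\begin{itemize}
\item Section \ref{s:prelim} collects what we need about $p$-bases and Grothendieck duality.
\item Section \ref{s:gabber} reviews Gabber's construction.
\item Section \ref{s:main} constructs $\om{X}$ and the isomorphisms $\xi_f$.
\item Section \ref{s:regular} identifies $\om{X}$ when $X$ is regular.
\end{itemize}

\section{Preliminaries}\label{s:prelim}

All rings are commutative $\Fp$-algebras. A \emph{family} $x=(x_i)_{i\in I}$ is indexed by a finite set and may have repeated entries. We write $P_I=\Fp[T_i : i\in I]$, and $(T^q-x)$ for the ideal generated by the elements $T_i^q-x_i$. For an ideal $J$ and $q=p^e$, the ideal $J^{[q]}$ is generated by the $q$-th powers of the elements of $J$.

\subsection{Preliminaries on $p$-bases}

\begin{definition}[$p$-basis]
A family $t=(t_i)_{i\in I}$ in a ring $R$ is \emph{$p$-generating} if $R=R^p[t]$. It is a \emph{$p$-basis} if every element of $R$ can be written as $\sum_\alpha r_\alpha^p\,t^\alpha$ with unique $r_\alpha\in R$, where $\alpha$ ranges over $\{0,\dots,p-1\}^I$.
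\end{definition}

If $t$ is a $p$-basis, then iterating the definition gives, for each $q=p^e$, an isomorphism
\begin{equation}\label{eq:pbasis}
  R[T]/(T^q-t)\iso R,\qquad r\mapsto r^q,\quad T_i\mapsto t_i.
\end{equation}
Moreover, $(t,Y)$ is a $p$-basis of the polynomial ring $R[Y]$, for any family of variables $Y$. The following facts are well known. In the language of \cite{Kat}, part (b) concerns a relatively perfect algebra over a regular ring.

\begin{lemma}\label{lem:pbasis}
Let $R$ be a Noetherian ring with a $p$-basis $t=(t_i)_{i\in I}$.
\begin{enumerate}
\item $R$ is regular of finite dimension, and the $dt_i$ form a basis of $\Omega_R$.
\item The map $P_I\to R$, $T_i\mapsto t_i$, is flat.
\end{enumerate}
Conversely, a regular $F$-finite scheme is covered by spectra of rings with a $p$-basis.
\end{lemma}

\begin{proof}
(a) The Frobenius of $R$ is finite and free, so $R$ is regular and finite-dimensional by Kunz's theorems \cite{Kun69,Kun76}. Also $\Omega_R=\Omega_{R/R^p}$ and $R=R^p[T]/(T^p-t^p)$, which gives the basis.

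(b) Write $P=P_I$, and let $\fq\subset R$ be a prime lying over $\fp\subset P$. By \eqref{eq:pbasis}, the $P$-algebra $R$ is isomorphic to its own base change along $F^e\colon P\to P$. Hence $R_\fp/\fp^{[q]}R_\fp$ is the base change of the vector space $R_\fp/\fp R_\fp$ along $F^e\colon P_\fp/\fp P_\fp\to P_\fp/\fp^{[q]}P_\fp$, and so is free over $P_\fp/\fp^{[q]}P_\fp$. The ideals $\fp^{[q]}$ are cofinal with the powers of $\fp$. The local flatness criterion \cite[Theorem 22.3]{Mat} now shows that $R_\fq$ is flat over $P_\fp$.

For the converse, let $(A,\fm,k)$ be a local ring of the scheme. Let $t$ consist of a regular system of parameters and lifts of a $p$-basis of $k$. The monomials $t^\alpha$ with $0\le\alpha_i<p$ form a $k$-basis of $F_*A/\fm F_*A=F_*(A/\fm^{[p]})$. Since $F_*A$ is finite free by \cite{Kun69}, they form a basis of $F_*A$, and therefore of $F_*\cO$ on a neighborhood of the point.
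\end{proof}

\subsection{Flat base change and gluing}\label{ss:duality}

We use the twisted inverse image in the form of \cite[Theorems 4.8.1 and 4.8.3]{Lip}. For a map of rings $f\colon A\to B$, the functors $f^*$ and $f^!$ go from $D^+(A)$ to $D^+(B)$.

\begin{description}
\item[(D1)] The assignment $f\mapsto f^!$ is a pseudofunctor on separated finite type maps of Noetherian schemes, acting on $D^+_{qc}$. It is right adjoint to $\mathbf{R}f_*$ on proper maps, and it is the restriction pseudofunctor on open immersions. We write its associative composition isomorphisms as equalities.

\item[(D2)] For every cocartesian square of Noetherian rings
\[
\begin{tikzcd}
A \ar[r,"u"] \ar[d,"f"'] & A' \ar[d,"f'"]\\
B \ar[r,"v"] & B'
\end{tikzcd}
\]
with $u$ flat and $f$ of finite type, there is a natural isomorphism $\beta\colon v^*f^!\to f'^!u^*$. If two such squares are placed side by side, or one above the other, then $\beta$ for the outer rectangle is the composite of the isomorphisms for the two squares. We call these rules \emph{horizontal} and \emph{vertical pasting}. For finite $f$, the map $\beta$ is the usual base change map of $\RHom_A(B,-)$. If $f$ is an open immersion, it is the tautological identification $v^*f^*=f'^*u^*$. If $u$ and $v$ are identities, so is $\beta$.

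\item[(D3)] The functor $f^!$ preserves dualizing complexes. For $f\colon\Fp\to P_I$, the complex $f^!\Fp$ is a free module of rank one placed in degree $-|I|$. See \cite[Tags 0AA3 and 0AA1]{Stacks}.
\end{description}

A dualizing complex $K$ satisfies $\RsHom(K,K)=\cO$, so it has no negative self-extensions on any open set. The gluing results of \cite[Proposition 3.2.2 and Th\'eor\`eme 3.2.4]{BBD}, see also \cite[Tag 0D6C]{Stacks}, therefore give the following on a Noetherian scheme $X$.

\begin{description}
\item[(D4)] If $K$ and $L$ are locally isomorphic dualizing complexes, then $U\mapsto\Hom(K|_U,L|_U)$ is a sheaf. Suppose given a dualizing complex $K_U$ on each affine open $U$, and isomorphisms $K_V\cong K_U|_V$ for affine $V\subset U$ that are transitive for $W\subset V\subset U$. Then there is a dualizing complex $K$ on $X$ with compatible isomorphisms $K|_U\cong K_U$, unique up to unique isomorphism.
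\end{description}

If $f\colon Y\to X$ is of finite type but not separated and $K$ is dualizing, then $f^!K$ has its usual meaning, which is also the one in \cite{BBST}. Namely, $f|_V$ is separated for each affine open $V\subset Y$, and $f^!K$ is glued from the complexes $(f|_V)^!K$ by (D4). The composition isomorphisms are glued in the same way.

The last fact is needed only in Section \ref{s:regular}. It is the fundamental local isomorphism \cite[III, Proposition 7.2]{Har} written in coordinates.

\begin{description}
\item[(D5)] Let $\pi\colon S\to C$ be a surjection of Noetherian rings whose kernel $J$ is generated by a regular sequence $r=(r_1,\dots,r_n)$. The Koszul resolution gives an isomorphism $\eta_r\colon C[-n]\to\RHom_S(C,S)=\pi^!S$, compatible with flat base change. If $r'$ is another such sequence and $r'_j\equiv\sum_i m_{ji}r_i \bmod J^2$, then $\eta_r=\det(m_{ji})\,\eta_{r'}$.
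\end{description}

\section{Gabber's construction}\label{s:gabber}

This section is expository. The arguments are those of \cite[Remark 13.6]{Gab} and \cite[Section 3]{BBST}, in condensed form.

\subsection{The construction and its mapping property}

\begin{construction}[Gabber]
Let $A$ be a Noetherian ring with a $p$-generating family $x=(x_i)_{i\in I}$. Put
\[
  A_e=A[T]/(T^{p^e}-x),\qquad
  \varphi\colon A_{e+1}\to A_e,\quad a\mapsto a^p\ \ (a\in A),\quad T_i\mapsto T_i,
\]
and let $G(x)=\varprojlim_\varphi A_e$. The image of $\varphi$ contains $A^p$, the $T_i$, and $x_i=T_i^{p^e}$, so $\varphi$ is surjective. Since $A_0=A$, we obtain a surjection $\pi_x\colon G(x)\to A$. The $T_i$ define elements of $G(x)$, and $\pi_x(T_i)=x_i$.
\end{construction}

\begin{lemma}[Mapping property]\label{lem:mapping}
Let $R$ be a ring with a $p$-basis $t=(t_i)_{i\in I}$, and let $\pi\colon R\to A$ be a surjection with kernel $J$ and $\pi(t_i)=x_i$. For each $e$ there is a unique ring map $\pi_e\colon R\to A_e$ over $A$ sending $t$ to $T$. It is surjective with kernel $J^{[p^e]}$.

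Consequently there is a unique map $R\to G(x)$ over $A$ sending $t$ to $T$. If $R$ is Noetherian, it identifies $G(x)$ with the $J$-adic completion of $R$.
\end{lemma}

\begin{proof}
Let $q=p^e$. Reducing the source of \eqref{eq:pbasis} modulo $J$ gives $A_e\cong R/J^{[q]}$. The resulting map $\pi_e\colon R\to A_e$ satisfies $\pi_e(r^q)=\pi(r)$ and $\pi_e(t)=T$. It lies over $A$, because $\varphi^e\colon A_e\to A$ sends $a\mapsto a^q$ and $T\mapsto x$.

For uniqueness, note that $b^q=\varphi^e(b)\in A\subset A_e$ for all $b\in A_e$. So any map $R\to A_e$ over $A$ sends $r^q$ to $\pi(r)$, and $R$ is generated by $t$ and the $q$-th powers. Uniqueness gives $\varphi\pi_{e+1}=\pi_e$, whence $G(x)=\varprojlim R/J^{[p^e]}$. If $J$ is finitely generated, this is the $J$-adic completion.
\end{proof}

\subsection{Regularity}

\begin{proposition}[Gabber]\label{prop:gabber}
The ring $G=G(x)$ is Noetherian, and $T$ is a $p$-basis of it.
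\end{proposition}

\begin{proof}
Let $\iota\colon A_e\to A_{e+1}$ be the $A$-algebra map with $T_i\mapsto T_i^p$. It makes $A_{e+1}$ a free $A_e$-module on the monomials $T^\alpha$ with $0\le\alpha_i<p$. Both $\iota\varphi$ and $\varphi\iota$ are Frobenius maps. Thus the maps $\iota$ commute with $\varphi$, and their limit is the Frobenius of $G$. Passing to the limit shows that $T$ is a $p$-basis.

Let $J=\ker\pi_x$. Lemma \ref{lem:mapping} for $R=G$ shows that the projection $G\to A_e$ has kernel $J^{[p^e]}$. As $A_1$ is Noetherian, $J=(g_1,\dots,g_m)+J^{[p]}$ for some $g_j\in J$. Hence $J^{[q]}=(g_1^q,\dots,g_m^q)+J^{[pq]}$ for all $q=p^e$, and every element of $J$ is a convergent series
\[
  \sum_{e\ge0}\sum_j w_{ej}\,g_j^{p^e}=\sum_j g_j\sum_{e\ge 0}w_{ej}\,g_j^{p^e-1}.
\]
The inner sums on the right converge because $g_j^{p^e-1}\in J^{[p^{e-1}]}$ for $e\geq 1$. So $J=(g_1,\dots,g_m)$, and $G$ is $J$-adically complete. Since $G/J$ is Noetherian, so is $G$ \cite[Tag 05GH]{Stacks}.
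\end{proof}

\section{Dualizing complexes via base change}\label{s:main}

In this section $A$ is a Noetherian $F$-finite ring. We attach a dualizing complex to each presentation of $A$, show that it is canonically independent of the presentation, and glue.

\subsection{Presentations and their complexes}

For a finite set $I$, let $K_{P_I}=e^!\Fp$, where $e\colon\Fp\to P_I$. For a Noetherian ring $R$ with a given $p$-basis $t=(t_i)_{i\in I}$, put
\[
  K_R=R\otimes_{P_I}K_{P_I}.
\]
The notation suppresses $t$. By (D3) this is a shift of a free module of rank one, so it is dualizing by Lemma \ref{lem:pbasis}(a).

Let $I\subset I'$ be an inclusion of finite sets, and let $Y=(Y_i)_{i\in I'\setminus I}$ be variables. Then $(t,Y)$ is a $p$-basis of $R[Y]$ indexed by $I'$. The map $a\colon R\to R[Y]$ is the base change of $b\colon P_I\to P_{I'}$ along $P_I\to R$, which is flat by Lemma \ref{lem:pbasis}(b). Since $K_{P_{I'}}=b^!K_{P_I}$, we obtain from (D2) an isomorphism
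\begin{equation}\label{eq:eps}
  \varepsilon\colon K_{R[Y]}=R[Y]\otimes_{P_{I'}}b^!K_{P_I}\xrightarrow{\ \beta\ }a^!K_R.
\end{equation}

\begin{definition}[Presentations]
A \emph{presentation} of $A$ is a triple $\cR=(R,t,\pi)$, where $R$ is a Noetherian ring, $t=(t_i)_{i\in I}$ is a $p$-basis of $R$, and $\pi\colon R\to A$ is of finite type. Its dualizing complex is
\[
  K(\cR)=\pi^!K_R.
\]
A \emph{morphism} $m\colon(R,t,\pi)\to(R',t',\pi')$ consists of an injection $I\hookrightarrow I'$, which we treat as an inclusion, and a ring map $R\to R'$ over $A$ with $t_i\mapsto t'_i$ for $i\in I$. We require that the induced map
\[
  u\colon R[Y]\to R',\qquad Y_i\mapsto t'_i\quad(i\in I'\setminus I),
\]
be flat, and that $A\to A\otimes_{R[Y]}R'$ be an isomorphism. Here $R[Y]$ maps to $A$ by $\rho=\pi'u$.
\end{definition}

\begin{construction}[The comparison map]\label{con:Km}
For a morphism $m$ as above, let $K(m)\colon K(\cR)\to K(\cR')$ be the composite isomorphism
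\[
  \pi^!K_R=\rho^!a^!K_R\xrightarrow{\ \rho^!\varepsilon^{-1}\ }\rho^!K_{R[Y]}
  \xrightarrow{\ \beta\ }\pi'^!u^*K_{R[Y]}=\pi'^!K_{R'}.
\]
The second arrow is base change for the cocartesian square with rows $u$ and $\id_A$. We call the two arrows the \emph{polynomial step} along $a$ and the \emph{flat step} along $u$.
\end{construction}

The next lemma contains all the compatibilities that the construction requires.

\begin{lemma}[Functoriality]\label{lem:functor}\leavevmode
\begin{enumerate}
\item A composite $m'm$ of morphisms is a morphism, and $K(m'm)=K(m')K(m)$.
\item Let $f\colon A\to B$ be of finite type. Then $f\cR=(R,t,f\pi)$ is a presentation of $B$ with $K(f\cR)=f^!K(\cR)$. A morphism $m\colon\cR\to\cR'$ is also a morphism $fm\colon f\cR\to f\cR'$, and $K(fm)=f^!K(m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $m\colon\cR\to\cR'$ and $m'\colon\cR'\to\cR''$, with new variables $Y$ and $Z$ respectively. In the diagram
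\[
\begin{tikzcd}
P_I \ar[r]\ar[d] & R \ar[d] & & \\
P_{I'} \ar[r]\ar[d] & R[Y] \ar[r,"u"]\ar[d,"c"'] & R' \ar[d,"c'"] & \\
P_{I''} \ar[r] & R[Y,Z] \ar[r,"v"]\ar[d,"\sigma"'] & R'[Z] \ar[r]\ar[d,"\sigma'"] & R''\ar[d]\\
 & A \ar[r,equal] & A \ar[r,equal] & A
\end{tikzcd}
\]
all squares are cocartesian, the horizontal maps are flat, and the vertical maps are of finite type. The two bottom squares show that $m'm$ is a morphism.

Vertical pasting of the two left squares shows that the polynomial step along $R\to R[Y,Z]$ is the composite of those along $R\to R[Y]$ and $c$. Horizontal pasting of the two bottom squares shows that the flat step along $R[Y,Z]\to R''$ is the composite of those along $v$ and $R'[Z]\to R''$. It remains to see that the two routes from $R[Y]$ to $R'[Z]$ give the same isomorphism. Let $\varepsilon$ and $\varepsilon'$ be the maps \eqref{eq:eps} for $c$ and $c'$, and consider
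\[
\begin{tikzcd}[column sep=large]
\sigma^!K_{R[Y,Z]} \ar[r,"\beta"]\ar[d,"\sigma^!\varepsilon"']
 & \sigma'^!v^*K_{R[Y,Z]} \ar[r,equal]\ar[d,"\sigma'^!v^*\varepsilon"]
 & \sigma'^!K_{R'[Z]} \ar[d,"\sigma'^!\varepsilon'"]\\
\sigma^!c^!K_{R[Y]} \ar[r,"\beta"']
 & \sigma'^!v^*c^!K_{R[Y]} \ar[r,"\sigma'^!\beta"']
 & \sigma'^!c'^!K_{R'}.
\end{tikzcd}
\]
The left square commutes by naturality of $\beta$. The right square commutes by horizontal pasting of the two squares adjacent to $c$. The top row is the flat step along $v$. The bottom row is the flat step along $u$, by vertical pasting of the two squares adjacent to $v$. The outer vertical maps are the inverses of the two polynomial steps, so (a) follows.

(b) We have $B\otimes_{R[Y]}R'=B\otimes_A(A\otimes_{R[Y]}R')=B$, so $fm$ is a morphism. The polynomial step commutes with $f^!$ by its definition. The flat step does so by vertical pasting with the square whose rows are $\id_A$ and $\id_B$.
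\end{proof}

\subsection{Independence of the presentation}

By Proposition \ref{prop:gabber}, each $p$-generating family $w$ of $A$ gives a presentation $\cG(w)=(G(w),T,\pi_w)$. In particular, presentations exist.

\begin{lemma}\label{lem:toG}
Let $\cR=(R,t,\pi)$ be a presentation. Let $w$ be a family in $A$ that generates $A$ as an $R$-algebra and extends $\pi(t)$ along a given injection of index sets. Then $w$ is $p$-generating, and there is a unique morphism $\cR\to\cG(w)$ with the given injection.
\end{lemma}

\begin{proof}
Sending variables $Y$ to the remaining entries of $w$ gives a surjection $R[Y]\to A$ that carries the $p$-basis $(t,Y)$ to $w$. Hence $w$ is $p$-generating. By Lemma \ref{lem:mapping}, there is a unique map $R[Y]\to G(w)$ over $A$ matching the $p$-bases, and it is the completion along the kernel of $R[Y]\to A$. It is therefore flat, and $A\otimes_{R[Y]}G(w)=A$.
\end{proof}

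\begin{proposition}[Independence]\label{prop:indep}
There is a unique system of isomorphisms $c_{\cR,\cR'}\colon K(\cR)\to K(\cR')$, for all pairs of presentations of $A$, such that
\[
  c_{\cR',\cR''}\,c_{\cR,\cR'}=c_{\cR,\cR''}
  \qquad\text{and}\qquad
  c_{\cR,\cR'}=K(m)\ \text{ for every morphism } m\colon\cR\to\cR'.
\]
\end{proposition}

\begin{proof}
For a presentation $\cR_i$, let $x^{(i)}$ be the image of its $p$-basis in $A$. Given $\cR_1$ and $\cR_2$, choose a family $z$ that generates $A$ over both $R_1$ and $R_2$. Let $w=(x^{(1)},x^{(2)},z)$, indexed by the disjoint union of the three index sets. Lemma \ref{lem:toG} gives morphisms $m_i\colon\cR_i\to\cG(w)$, and we are forced to put
\[
  c_{12}=K(m_2)^{-1}K(m_1).
\]

Suppose that $w'$ extends $w$ along an injection of index sets. Lemma \ref{lem:toG} gives a morphism $\cG(w)\to\cG(w')$. By the uniqueness in that lemma, its composites with the $m_i$ are the morphisms $\cR_i\to\cG(w')$. By Lemma \ref{lem:functor}(a), we may therefore compute $c_{12}$ with $w'$ in place of $w$. Two choices $z$ and $z'$ give the same result, since both can be enlarged to $(z,z')$. Given three presentations, we can compute all three maps with a single family $(x^{(1)},x^{(2)},x^{(3)},z)$, and then $c_{23}c_{12}=c_{13}$ is immediate. Taking the three presentations equal shows that $c_{\cR,\cR}=\id$.

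Finally, let $m\colon\cR_1\to\cR_2$ be a morphism, and let $z$ generate $A$ over $R_1$, hence over $R_2$. Let $m',m''\colon\cR_2\to\cG(x^{(2)},x^{(2)},z)$ be the morphisms belonging to the two copies of $x^{(2)}$. Since $c_{22}=\id$, we have $K(m')=K(m'')$. The family $(x^{(2)},x^{(2)},z)$ extends $(x^{(1)},x^{(2)},z)$ along the injection underlying $m$, so
\[
  c_{12}=K(m'')^{-1}K(m'm)=K(m).\qedhere
\]
\end{proof}

\begin{definition}[Canonical dualizing complex, affine case]
Let $\om{A}$ be the limit of the complexes $K(\cR)$ along the isomorphisms $c_{\cR,\cR'}$. Thus $\om{A}$ is a dualizing complex equipped with isomorphisms $\gamma_\cR\colon\om{A}\to K(\cR)$ satisfying $K(m)\gamma_\cR=\gamma_{\cR'}$ for every morphism $m\colon\cR\to\cR'$. These data are unique up to unique isomorphism and depend only on $A$.
\end{definition}

\begin{theorem}[Finite type pullbacks, affine case]\label{thm:affine}
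Let $f\colon A\to B$ be of finite type. The isomorphism
\[
  \xi_f\colon\om{B}\xrightarrow{\ \gamma_{f\cR}\ }K(f\cR)=f^!K(\cR)
  \xrightarrow{\ f^!\gamma_\cR^{-1}\ }f^!\om{A}
\]
does not depend on the presentation $\cR$ of $A$. If $g\colon B\to C$ is of finite type, then $\xi_{gf}=g^!\xi_f\circ\xi_g$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:functor}(b), two presentations joined by a morphism give the same $\xi_f$. By Lemma \ref{lem:toG}, any two presentations map to a third. For the last claim, compute $\xi_f$ and $\xi_{gf}$ with $\cR$, and $\xi_g$ with $f\cR$. Then the two occurrences of $g^!\gamma_{f\cR}$ in $g^!\xi_f\circ\xi_g$ cancel.
\end{proof}

\subsection{The canonical dualizing complex of a scheme}

Let $X$ be a Noetherian $F$-finite scheme. For an inclusion $j\colon V\subset U$ of affine opens, Theorem \ref{thm:affine} gives an isomorphism $\xi_j\colon\om{V}\to j^!\om{U}=\om{U}|_V$, and these are transitive.

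\begin{definition}[Canonical dualizing complex, global case]
Let $\om{X}\in D^b_{coh}(X)$ be the dualizing complex glued from the $\om{U}$ along the $\xi_j$ by (D4).
\end{definition}

\begin{theorem}[Finite type pullbacks]\label{thm:global}
Let $f\colon Y\to X$ be of finite type. There is a unique isomorphism $\xi_f\colon\om{Y}\to f^!\om{X}$ that restricts to the isomorphism of Theorem \ref{thm:affine} for all affine opens $V\subset Y$ and $U\subset X$ with $f(V)\subset U$. For $g\colon Z\to Y$ of finite type, $\xi_{f\circ g}=g^!\xi_f\circ\xi_g$.
\end{theorem}

\begin{proof}
For such a pair $(V,U)$, let $f_{V,U}\colon V\to U$ be the induced map. Theorem \ref{thm:affine} gives an isomorphism
\[
  \om{Y}|_V=\om{V}\iso f_{V,U}^!\,\om{U}=(f^!\om{X})|_V.
\]
Let $(V',U')$ be another pair with $V'\subset V$ and $U'\subset U$. The map $V'\to U$ factors through $V$ and through $U'$. Applying the composition formula of Theorem \ref{thm:affine} to both factorizations shows that the isomorphism for $(V',U')$ is the restriction of the one for $(V,U)$.

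Given two pairs $(V_1,U_1)$ and $(V_2,U_2)$, the intersection $V_1\cap V_2$ is covered by the opens $V'$ of pairs $(V',U')$ contained in both. So the local isomorphisms glue uniquely by (D4). Again by (D4), the composition formula can be checked on affine opens, where it is Theorem \ref{thm:affine}.
\end{proof}

\section{Differential forms on regular schemes}\label{s:regular}

It remains to compute $\om{X}$ for regular $X$. A $p$-basis trivializes $\om{X}$ locally, and we determine the transition functions. As in Verdier's computation of $f^!$ for smooth maps \cite{Ver}, we work near the diagonal. The role of its formal neighborhood is played by Gabber's ring on the union of two $p$-bases.

\subsection{Change of $p$-basis}

We write $\cO$ for the free module of rank one over whichever ring is being considered, and $P_n=\Fp[T_1,\dots,T_n]$. For each $n$, fix once and for all an isomorphism $\cO[n]\cong K_{P_n}$. By base change it trivializes $K_R$ for every Noetherian ring $R$ with an ordered $p$-basis of length $n$.

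Let $A$ be a Noetherian ring with a $p$-basis $x=(x_1,\dots,x_n)$. Then $\cA_x=(A,x,\id)$ is a presentation of $A$, and we obtain an isomorphism
\[
  \theta_x\colon\cO[n]\cong K(\cA_x)\xrightarrow{\ \gamma_{\cA_x}^{-1}\ }\om{A}.
\]

\begin{proposition}[The Jacobian formula]\label{prop:jacobian}
Let $y=(y_1,\dots,y_n)$ be a second $p$-basis of $A$, and write $dy_j=\sum_i m_{ji}\,dx_i$. Then $\theta_y=\det(m_{ji})\,\theta_x$.
\end{proposition}

\begin{proof}
We write $\doteq$ for equality up to a factor in $\Fp^\times$ that depends on $n$ but not on $A$, $x$ or $y$. Such factors arise because every unit of a polynomial ring over $\Fp$ is constant.

\emph{Step 1: a universal constant.} For a Noetherian ring $C$, let $a\colon C\to C[Y_1,\dots,Y_n]$ be the inclusion. For $C=\Fp$, fix an isomorphism $\lambda\colon\cO[2n]\to a^!\cO[n]$, and let $\lambda_C$ be its base change to a general $C$. For $c\in C^n$, let $s\colon C[Y]\to C$ be evaluation at $c$. The composite
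\[
  \cO[n]\xrightarrow{\ \eta_{Y-c}\ }s^!\cO[2n]\xrightarrow{\ s^!\lambda_C\ }s^!a^!\cO[n]=\cO[n]
\]
is multiplication by a unit $\mu(C,c)\in C^\times$. Each of its three parts commutes with flat base change in $C$: the first by (D5), the second by horizontal pasting, and the identification $s^!a^!=\id$ by vertical pasting. The map $P_n\to A$, $T\mapsto y$, is flat by Lemma \ref{lem:pbasis}(b). Hence $\mu(A,y)$ is the image of $\mu(P_n,T)\in\Fp^\times$, that is, $\mu(A,y)\doteq1$.

\emph{Step 2: the comparison maps.} Let $\cG=\cG(x,y)$, with ring $G$, $p$-basis $(X,Y)$, and surjection $\pi\colon G\to A$ with kernel $J$. Lemma \ref{lem:toG} gives morphisms $m\colon\cA_x\to\cG$ and $m'\colon\cA_y\to\cG$. Their ring maps $h,h'\colon A\to G$ are sections of $\pi$, with $h(x)=X$ and $h'(y)=Y$. Via $h$, the ring $G$ is the completion of $A[Y]$ along $(Y-y)$, so $Y-h(y)$ is a regular sequence generating $J$. Likewise, so is $X-h'(x)$.

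In our trivializations, the map $\varepsilon$ of \eqref{eq:eps} for $A\to A[Y]$ is an isomorphism $\cO[2n]\to a^!\cO[n]$. It is the base change, along $P_n\to A$ with $T\mapsto x$, of such an isomorphism for $P_n\to P_n[Y]$ that depends only on $n$. The latter is a constant multiple of $\lambda_{P_n}$, so $\varepsilon\doteq\lambda_A$. By Step 1, the polynomial step $s^!\varepsilon^{-1}$ of $K(m)$ therefore satisfies $s^!\varepsilon^{-1}\doteq\eta_{Y-y}$. By (D5), the flat step carries $\eta_{Y-y}$ to $\eta_{Y-h(y)}$. Thus
\[
  \gamma_\cG\,\theta_x\doteq\eta_{Y-h(y)}\colon\ \cO[n]\to\pi^!\cO[2n]\cong K(\cG).
\]
Interchanging $x$ and $y$ changes the trivialization of $K_G$ by a unit of $P_{2n}$ that depends only on $n$. So we also have $\gamma_\cG\,\theta_y\doteq\eta_{X-h'(x)}$.

\emph{Step 3: the Jacobian.} Since $h$ and $h'$ are sections of $\pi$, the map $\delta=h'-h$ induces a derivation $A\to J/J^2$. Therefore $\delta(y_j)\equiv\sum_i m_{ji}\,\delta(x_i)\bmod J^2$. Now $\delta(y)=Y-h(y)$ and $\delta(x)=-(X-h'(x))$, so Step 2 and (D5) give
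\[
  \gamma_\cG\,\theta_y\doteq\eta_{\delta(x)}=\det(m_{ji})\,\eta_{\delta(y)}
  \doteq\det(m_{ji})\,\gamma_\cG\,\theta_x.
\]
Hence $\theta_y=\kappa_n\det(m_{ji})\,\theta_x$ for some $\kappa_n\in\Fp^\times$ that depends only on $n$. Taking $A=P_n$ and $x=y=T$ shows that $\kappa_n=1$.
\end{proof}

\subsection{The dualizing complex of a regular scheme}

\begin{theorem}\label{thm:regular}
Let $X$ be a regular integral Noetherian $F$-finite scheme. Then $\Omega_X$ is locally free of finite rank $n$, and $\bigwedge^n\Omega_X[n]\cong\om{X}$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:pbasis}, $X$ is covered by affine opens $U=\Spec A$ with a $p$-basis $x$, and the $dx_i$ form a basis of $\Omega_U$. So $\Omega_X$ is locally free, of constant rank $n$ since $X$ is connected. Define an isomorphism
\[
  \textstyle\bigwedge^n\Omega_U[n]\iso\om{U},\qquad dx_1\wedge\dots\wedge dx_n\mapsto\theta_x.
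\]
By Proposition \ref{prop:jacobian}, it does not depend on $x$.

Let $j\colon A\to A'$ correspond to an affine open subset of $U$. The image $x'$ of $x$ is a $p$-basis of $A'$, and $j$ is a morphism $(A,x,j)\to(A',x',\id)$ of presentations of $A'$. Its comparison map is the identity of $j^!K_A=j^*K_A=K_{A'}$, by the open immersion case of (D2). By the definition of $\xi_j$, this says that $\xi_j\,\theta_{x'}=j^*\theta_x$. So the local isomorphisms are compatible with restriction, and they glue by (D4).
\end{proof}

Together with Theorem \ref{thm:global}, this proves Theorem \ref{thm:main}.

\end{document}
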